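\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Restless Graph: A distributed data structure for expansion\\ under massive adversarial attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-healing in peer-to-peer networks when an omniscient adversary strikes most of the network at once, and strikes again a constant number of rounds later. In each step the adversary may delete any constant fraction of the nodes, say $99\%$, without warning, and may insert a linear number of new ones.

We give a randomized algorithm that repairs each such attack in $O(1)$ rounds, with constant degree and $O(1)$ messages per node. With high probability, for polynomially many steps, all but an arbitrarily small constant fraction of the nodes form an expander. Some loss is unavoidable, because the adversary can delete every neighbor of a node. If the attack leaves each survivor a constant fraction of its edges, then no node is lost and the entire network is an expander. To our knowledge, earlier algorithms for churn on this scale all need superconstant recovery time, or an adversary that cannot see the current topology.
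\end{abstract}

\section{Introduction}

A self-healing network answers an attack by rewiring itself. The Forgiving Graph of Hayes, Saia and Trehan~\cite{HST} showed that this can keep degrees and distances small against an adversary who sees everything. That adversary is allowed only one insertion or deletion at a time, and must then wait for a repair lasting $O(\log d\log n)$ rounds, where $d$ is the degree of the deleted node. Later work has tolerated much higher rates of attack, but has paid by limiting what the adversary sees, or by having departing nodes stay on to help.

This paper shows that neither concession is needed. Our data structure, the \emph{Restless Graph}, improves on the Forgiving Graph in three ways. First, it withstands a linear number of simultaneous changes. Second, its recovery time and its communication per node are constant. Third, it maintains expansion, and with it logarithmic diameter. In exchange, it uses randomness, a common clock and an initialization phase, and every node takes part in every repair.

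\medskip\noindent{\bf Our Model:}
In each step the adversary deletes any set of nodes that leaves at least a $1/q$ fraction alive, where $q$ is an arbitrary constant. It also attaches up to $q-1$ new nodes to each survivor. It knows the topology, the state of every node, and all coins tossed so far. As in~\cite{HST}, it does not act during a repair, but our repairs last only a constant number of rounds.

\medskip\noindent{\bf Our Results:}
Let $D$ be a sufficiently large degree parameter, which may be a constant. With high probability, the Restless Graph ensures that after every step:
1) all degrees are at most $2D$;
2) all but a $D^{-\Omega(1)}$ fraction of the nodes form an expander with second eigenvalue $D^{-\Omega(1)}$ and diameter $O(\log n/\log D)$; and
3) only a $D^{-\Omega(1)}$ fraction of the nodes are lost beyond those deleted.
If the attack leaves each survivor at least $D/(2q)$ edges, then no node is lost and the expander is the whole network. A repair takes $O(1)$ rounds and $O(D)$ messages per node. The nodes need no estimate of $n$, which may grow or shrink by a constant factor in every step. Section~\ref{sec:upper} contains the formal statement and proof. The constants are very large, and we have not tried to reduce them.

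\medskip\noindent{\bf Related Work:}
The Forgiving Tree~\cite{HRST} repairs single deletions in constant time, and controls the diameter but not the expansion. Xheal~\cite{Xheal} brought expansion into the model of~\cite{HST}. DEX~\cite{DEX} and the deterministic algorithm of Dinitz, Schapira and Valadarsky~\cite{DSV} maintain a constant-degree expander against an omniscient adversary in $O(\log n)$ rounds per change. DEX also handles batches of changes, in polylogarithmic time. Kuhn, Schmid and Wattenhofer~\cite{KSW} tolerate $O(\log n)$ omniscient changes per constant time, with degree $O(\log n)$.

Higher rates are known against weaker adversaries. Augustine, Pandurangan, Robinson, Roche and Upfal~\cite{APRRU} keep a bounded-degree expander on $n-o(n)$ nodes while an \emph{oblivious} adversary replaces $n/\mathrm{polylog}\,n$ nodes in every round; see also~\cite{Cru}. Drees, Gmyr and Scheideler~\cite{DGS} handle linear churn by rebuilding the network in $O(\log\log n)$ rounds, during which departing nodes remain and cooperate. Spartan~\cite{Spartan} handles linear churn per $O(\log\log n)$ rounds when the adversary's information is $\Theta(\log\log n)$ rounds old. G\"otte, Ravindran Vijayalakshmi and Scheideler~\cite{GRS} reduce the age of the topological information to two rounds, with linear churn per $O(\log n)$ rounds and $O(\log^3 n)$ messages per node. They also prove that an up-to-date adversary can cut off individual nodes. Our theorem shows that, given a constant pause between its attacks, such an adversary can do little more than that.

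The closest algorithm to ours is the overlay construction of G\"otte, Hinnenthal, Scheideler and Werthmann~\cite{GHSW}, which repeatedly replaces all edges by random walks of constant length. It needs degree $\Omega(\log n)$ to keep small sets connected, and its authors suggest that it may help against oblivious churn. We take this rewiring idea from them. What is new here is the routing rule and the analysis that make it work at constant degree against an omniscient adversary.

We borrow several other ideas. Pruning an expander after faults goes back to Upfal~\cite{Upfal}, and faults bounded in every neighborhood were studied by Koo~\cite{Koo}. Counting subgraphs by their excess, and the word ``tangle'', come from the study of random regular graphs~\cite{BS,Friedman}. The division into small and large connected sets, and the passage from edge counts to eigenvalues, follow Bilu and Linial~\cite{BL}. Our routing rule resembles the small cancellation conditions of group theory.

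\section{Node Insert, Delete and Network Repair Model}

Our graphs may have loops and parallel edges. Each edge has two ends, called \emph{ports}, and the degree of a node is its number of ports. Figure~\ref{fig:model} gives the model, which has an integer parameter $q\ge2$ and an even degree parameter $D$. We write $n_t$ for the number of nodes of $G_t$.

\begin{figure}[h!]
\caption{The model, with massive attacks.}\label{fig:model}
\smallskip
\fbox{\begin{minipage}{0.96\textwidth}
{\bf Pre-processing:} The processors form a random $D$-regular graph $G_0$, in which the $Dn_0$ ports are paired uniformly at random.

\smallskip
{\bf For} $t:=1$ to $T$:
\begin{itemize}
\item {\bf Attack.} The adversary deletes any set of nodes of $G_{t-1}$ that leaves at least $n_{t-1}/q$ \emph{survivors}. It inserts new nodes and introduces each to a survivor, its \emph{contact}. No survivor is the contact of more than $q-1$ new nodes.
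\item {\bf Recovery phase.} Survivors learn which of their neighbors are gone. Nodes exchange messages in synchronous rounds, drop edges, and open edges to nodes whose names they have learned. The algorithm may \emph{evict} nodes, which then leave the network. The result is $G_t$.
\end{itemize}
\hrule\smallskip
{\bf Success metrics:} maximum degree; expansion and diameter; number of evicted nodes; communication per node; recovery time.
\end{minipage}}
\end{figure}

The adversary has unlimited computing power and knows the whole past. Only future coin tosses are hidden from it. An evicted node can come back as a new node. A message holds $O(1)$ names and $O(1)$ further bits. Starting from any connected network, the pre-processing can be done by a leader who collects the names and samples $G_0$.

We call an attack \emph{spread} if every survivor has at least $D/(2q)$ ports that lead to survivors.

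\section{The Restless Graph algorithm}

In outline, each repair discards all edges and builds new ones. Every node sends out $D$ tokens bearing its name. The tokens walk for a constant number of hops. Tokens that end at the same node are paired, and each pair becomes an edge between the two senders.

If the tokens walked independently, a group of constantly many nodes would close in on itself with constant probability, and the network would soon shed pieces. We therefore impose one rule: \emph{no two tokens may pass through a node by the same pair of ports}. Under this rule, a small dense subgraph cannot arise from nothing. It must descend from a larger subgraph of the previous network with just as many cycles. Following these ancestors back in time, we reach paths of logarithmic length. Such paths rarely close up in an expander, whatever the adversary does.

\subsection{Detailed description}

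Let $c\ge1$ be the integer exponent desired in the failure probability. We fix the constants
\begin{gather*}
\theta=\tfrac1{4q},\qquad b=4q^2,\qquad r=4(c+2),\qquad Y=3r,\qquad \Lambda=100Y,\\
R=(r+2)(Y+10\Lambda)^2,\qquad m=100R^2,\qquad \kappa=2r+4 .
\end{gather*}
The algorithm uses only $\theta$, $b$ and the walk length $m$. The letter $C$ denotes a constant that depends only on $q$ and $c$, and may change from line to line. We take $D$ large compared with all such constants, and all networks have at least $D^\kappa$ nodes.

We describe one step. Write $G=G_{t-1}$ and $G^+=G_t$, with $n$ and $n^+$ nodes.

\begin{enumerate}
\item \emph{Prune.} Let $U_0$ be the set of survivors. For $i=1,\dots,2m$, let $U_i$ consist of the nodes of $U_{i-1}$ with at least $\theta_iD$ ports leading into $U_{i-1}$, where $\theta_i=\frac1{2q}(1-\frac i{4m})\ge\theta$.

The set $O$ of \emph{origins} consists of $U_{2m}$ and the new nodes whose contact is in $U_{2m}$. The nodes of $G^+$ are $O\cup U_m$, and all others are evicted. The \emph{base} of a new node is its contact. An old node is its own base.

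For $0\le j<m$ and $u\in U_{2m-j}$, let $P_j(u)$ be the set of ports of $u$ that lead into $U_{2m-j-1}$. Thus $|P_j(u)|\ge\theta D$.

\item \emph{Launch.} Each origin has $D$ tokens, which start at its base. Every port has $b$ \emph{lanes}. A node $u\in U_{2m}$ holds at most $qD=b\theta D$ tokens. It assigns them, in any fixed way, to distinct lanes of the ports in $P_0(u)$ and sends them. This is hop $1$.

\item \emph{Walk.} Each node $u$ draws a uniformly random permutation $\sigma_{u,j,i}$ of $P_j(u)$ for each lane $i$ and each $1\le j<m$ with $u\in U_{2m-j}$. It redraws them all until the pairs $\{p,\sigma_{u,j,i}(p)\}$, taken over all $j,i,p$, are distinct and have two elements each.

A token that reaches $u$ on hop $j<m$, through port $p$ in lane $i$, leaves through port $\sigma_{u,j,i}(p)$ in lane $i$.

\item \emph{Pair.} The node at which a token lands on hop $m$ is its \emph{hub}. A hub is \emph{light} if it holds at most $\theta D/4$ tokens. A light hub adds an edge from itself to the origin of each of its tokens.

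Any other hub puts its tokens in a uniformly random order and pairs off consecutive ones. For each pair it creates an edge between the two origins. If a token is left over, the hub adds an edge from itself to that token's origin. Finally, all old edges are dropped.
\end{enumerate}

Step 3 is well defined. After hop $j$ a token is in $U_{2m-j}$, and it came from $U_{2m-j+1}\subseteq U_{2m-j-1}$, so its port of arrival lies in $P_j(u)$. By induction, on each hop each lane of an edge carries at most one token in each direction. Every node of $G^+$ has degree at most $2D$, and every origin has degree at least $D$.

The \emph{trajectory} of a token is its walk of $m$ edges in $G$. A \emph{turn} is an unordered pair of distinct ports at one node. A trajectory makes $m-1$ turns, and Step 3 guarantees:
\begin{equation}\label{eq:turn}
\text{no turn is made twice, whether by two tokens or by one.}
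\end{equation}
Each edge of $G^+$ has a \emph{route}, a walk in $G$ between the bases of its two ends. The route consists of one trajectory, or of two joined at a hub. Distinct edges use distinct tokens.

\begin{lemma}\label{lem:simple}
A single draw in Step 3 is accepted with probability at least $1/C$.
\end{lemma}
\begin{proof}
The node draws permutations $\sigma_1,\dots,\sigma_Q$, with $Q\le bm$, of sets whose sizes lie in $[\theta D,2D]$. Call $(i,p)$ \emph{defective} if $\sigma_i(p)=p$, or if its pair $\{p,\sigma_i(p)\}$ also belongs to another $(i',p')$. Call two ports \emph{partners} if they form one of the pairs. A port has at most $2Q$ partners. Each $(i,p)$ is defective with probability at most $(2Q+2)/(\theta D)$. So the number $Z$ of defects has mean at most a constant $\mu$, and $\Pr[Z\le2\mu]\ge1/2$.

Take an outcome with $1\le Z=z\le2\mu$, and a defective $(i,p)$. For all but $C$ choices of $p'$, exchanging $\sigma_i(p)$ with $\sigma_i(p')$ creates two distinct two-element pairs that did not occur before, and so lowers $Z$. Each resulting outcome arises in at most $CD$ ways, because once $(i,p)$ is chosen, the old value $\sigma_i(p)$ must be $p$ or a current partner of $p$. Hence $\Pr[Z=z]\le C\Pr[Z<z]$. Applying this at most $2\mu$ times gives $\Pr[Z=0]\ge1/C$.
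\end{proof}

From now on the graph $G$ and the attack are fixed, and probabilities refer to the coins of the current repair.

\begin{lemma}\label{lem:route}
Let $w_1,\dots,w_g$ be walks in $G$, each with $m$ or $2m$ edges. The expected number of $g$-tuples of distinct edges of $G^+$, each with an orientation, whose routes are $w_1,\dots,w_g$, is at most $\prod_{i} D\,(C/D)^{|w_i|}$.
\end{lemma}
\begin{proof}
Choose the lane and direction of every token involved, in at most $C^g$ ways. This determines the tokens. Each trajectory prescribes $m-1$ values of the permutations. Distinct tokens prescribe distinct arguments, since they never share a lane of a port on the same hop.

A uniform permutation of $d$ points takes $s$ prescribed values with probability $(d-s)!/d!\le(e/d)^s$. By Lemma~\ref{lem:simple}, redrawing costs a factor of at most $C$ for each node involved. So each prescribed value costs a factor $C/D$.

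Given the trajectories, a hub with $h>\theta D/4$ tokens forms $s$ prescribed pairs with probability at most $\prod_{i<s}(\lfloor h/2\rfloor-i)^{-1}\le(3e/h)^s\le(C/D)^s$. In total, $w_i$ costs $(C/D)^{|w_i|-1}$.
\end{proof}

\section{Cores}

This section introduces the subgraphs that we follow back through time. For a graph $F$, let $|F|$ be its number of edges and $k(F)$ its number of components. Its \emph{excess} $x(F)$ is its number of edges minus its number of vertices. Put $y(F)=2x(F)+k(F)$, and $\ell=\log_Dn$.

\begin{description}
\item[Core:] A graph, possibly empty, in which every degree is at least $2$. Repeatedly deleting vertices of degree at most $1$ from any graph leaves its \emph{2-core}.
\item[Thread:] In a core, either a component that is a cycle, or a path whose inner vertices have degree $2$ and whose ends have degree at least $3$. The two ends may coincide.
\item[Tangle:] In an $n$-node network, a subgraph with at most $\log_Dn$ edges and excess at least $r$.
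\end{description}

\begin{lemma}\label{lem:cores}
The following hold.
\begin{enumerate}
\item A core has at most $3x+k\le2y$ threads. Its degrees are at most $2x+2$, and those that exceed $2$ sum to at most $6x$.
\item Up to isomorphism, there are at most $C^s$ cores with $s$ edges and $y\le Y$.
\item Every tangle contains a core with $x=r$ and $k\le r$.
\item If $G$ has no tangle, then each subgraph of $G$ with at most $\Lambda\ell$ edges and at most $Y$ components has excess at most $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from $\sum_v(\deg v-2)=2x$. For part 2, such a core is determined by the incidences of at most $2Y$ threads and by their lengths.

For part 3, take a minimal subgraph with $x\ge r$. Deleting an edge lowers $x$ by one, so $x=r$. By minimality, this subgraph is a core and each of its components has positive excess.

For part 4, take a spanning forest and an Euler tour of each tree. Cut the tours into pieces of at most $\lfloor\ell/4\rfloor\ge\ell/5$ steps. This covers the vertices by at most $Y+10\Lambda$ subtrees, each with at most $\ell/4$ edges. If the excess is above $R$, then $r+2$ edges outside the forest join the same two subtrees, which may be equal. These edges and subtrees have excess at least $r$, and at most $\ell/2+r+2\le\ell$ edges. They form a tangle.
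\end{proof}

\subsection{Operations on Cores}

We use two operations. \emph{Peel} removes a thread from a core. \emph{Trace} finds an ancestor in $G$ of a core in $G^+$.

\subsubsection{Peel}

To peel a thread, delete its edges and inner vertices. If the thread is a cycle component, delete all of it. If its two ends are the same vertex of degree $3$, also delete that vertex together with the other thread at it, which we call the \emph{stem}. The result is again a core.

Peeling a cycle component leaves $x$ unchanged and lowers $k$ by one. Any other peel lowers $x$ by one and raises $k$ by at most one. In both cases $y$ drops by at least one.

\subsubsection{Trace}

\begin{lemma}\label{lem:trace}
Suppose that $G$ has no tangle. Let $K$ be a nonempty core in $G^+$ with $y(K)\le Y$, whose routes have total length at most $\Lambda\ell$. Let $I\subseteq G$ be the union of these routes. Then $I$ contains a core $K^\circ$ that meets every component of $I$ and satisfies
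\[
x(K^\circ)=x(K),\qquad k(K^\circ)\le k(K),\qquad |K^\circ|\ge2|K| .
\]
\end{lemma}
\begin{proof}
Let $B$ be the 2-core of $I$. By Lemma~\ref{lem:cores}, $x(B)\le R$. We consider only the trajectories that make up the routes of $K$. All edges of a trajectory other than its first and last are called \emph{inner}.

\emph{Inner edges lie in $B$.} Every edge of $K$ lies on a cycle, or is a bridge with a cycle on each side. So it lies on a closed walk in $K$ that never backtracks, meaning that it never leaves a vertex by the port of arrival.

Replace the edges of this walk by their routes. The resulting closed walk can backtrack only where two different ends of trajectories meet. Where it does, cancel those two edges. It cannot then backtrack again at that place, since the turns next to the two ends would be equal, contrary to~\eqref{eq:turn}. What remains is a closed walk that never backtracks, and so lies in $B$. It contains all inner edges of its trajectories.

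\emph{Most edges are used only once.} By Lemma~\ref{lem:cores}, $B$ has at most $(6R)^2/2=18R^2$ turns at vertices of degree above $2$. Call an edge of a trajectory \emph{private} if it is preceded and followed by inner edges, and both of its ends have degree $2$ in $B$. Each trajectory has $m-4$ candidates. By~\eqref{eq:turn}, at most $36R^2$ candidates fail in total.

A private edge $f$ is traversed only once by all the trajectories together. Indeed, $f$ is not a loop, because the two turns around it differ. Any traversal of $f$ is next to an inner edge of its own trajectory, and so makes a turn of $B$ at an end of $f$. Each end has only one such turn, and the given traversal makes both. Now apply~\eqref{eq:turn}.

Since $m=100R^2$, every route has a private edge, and there are at least $m|K|/2$ private edges. As $B$ has at most $3R+Y$ threads, some thread $J$ of $B$ contains at least $2|K|$ private edges.

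\emph{No excess is lost.} Let $I_0$ be a component of $I$. Let $K_0$ be the union of the components of $K$ whose routes lie in $I_0$. Delete from $I_0$ one private edge for each edge of $K_0$. Every vertex of $I_0$ is still connected, along part of a route, to the base of some vertex of $K_0$. So the number of pieces is at most the number of vertices of $K_0$. Each piece has excess at least $-1$. Therefore $x(I_0)\ge x(K_0)\ge0$.

\emph{Choosing $K^\circ$.} In each component $I_0$ we first pick a connected core of excess at most $x(K_0)$.
\begin{itemize}
\item If $J$ is not in $I_0$, take any cycle.
\item If $J$ is in $I_0$ and lies on a cycle, take that cycle.
\item Otherwise the edges of $J$ are bridges of $I_0$. Take two cycles joined by a path through $J$, which has excess $1$. Here $x(K_0)\ge1$. For if every component of $K_0$ were a cycle, then the routes of one of them would form a closed walk crossing a private edge of $J$ exactly once, and that edge is a bridge.
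\end{itemize}
Extend the chosen core to a connected spanning subgraph of $I_0$ with the same excess. Add edges until the excess is $x(K_0)$, and take the 2-core. The union of the results, over all $I_0$, contains $J$ and has the required properties.
\end{proof}

\section{Results}

\subsection{Upper Bounds}\label{sec:upper}

Put $\beta=D^{-1/25}$, $\delta=D^{-1/5}$ and $\eps=D^{-1/3}$. Let $A$ be the adjacency matrix of $G$, in which a loop counts twice. Let $\mathbf J$ be the all-ones matrix, and write $A(S,T)=\mathbf 1_S^\top A\mathbf 1_T$. We call $G$ \emph{good} if it has maximum degree at most $2D$, has no tangle, and satisfies $\|A-\frac Dn\mathbf J\|\le\beta D$. The last condition implies
\begin{equation}\label{eq:mix}
\big|A(S,T)-D|S||T|/n\big|\le\beta D\sqrt{|S||T|}\qquad\text{for all }S,T.
\end{equation}
We will show that a good graph is followed by a good graph, with high probability. In Lemmas~\ref{lem:basic}--\ref{lem:large}, $G$ is assumed to be good. We use two known results.
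\begin{description}
\item[Concentration] (Azuma's inequality; see~\cite{McD}). Let $f$ be a function of independent uniform permutations of $M$ points in total. Suppose that exchanging two values of one permutation changes $f$ by at most $\Delta$. Then $\Pr[|f-\E f|\ge t]\le2\exp(-t^2/(2M\Delta^2))$.
\item[Discrepancy] (Bilu and Linial~\cite[Lemma 3.3]{BL}). Let $B$ be a real symmetric matrix whose rows have $\ell_1$ norm at most $d$. Suppose that $|\mathbf 1_S^\top B\mathbf 1_T|\le a\sqrt{|S||T|}$ for all $S,T$, where $a\le d$. Then $\|B\|=O(a(1+\log(d/a)))$.
\end{description}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $|U_0\setminus U_{2m}|\le2D^{-1/15}n$ and $|U_m\setminus U_{2m}|\le\eps n$. In particular, $n/(2q)\le n^+\le qn$.
\item The number of walks in $G$ with $j$ edges from a set $S$ to a set $T$ is at most
\[(6D)^j\big(|S||T|/n+\beta^j\sqrt{|S||T|}\big).\]
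\item Let $W_j$ be the transition matrix that moves from $u\in U_{2m-j}$ through a uniform port of $P_j(u)$. If the entries of $z$ sum to zero, then $\|zW_j\|_2\le(\beta/\theta)\|z\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, let $X_i=U_{i-1}\setminus U_i$. We have $A(X_1,U_0)\le D|X_1|/(2q)$ and $|U_0|\ge n/q$. So~\eqref{eq:mix} gives $|X_1|\le4q^2\beta^2n\le D^{-1/15}n$. Each node of $X_{i+1}$ has at least $(\theta_i-\theta_{i+1})D=D/(8qm)$ ports leading into $X_i$. Inductively $|X_i|\le n/(16qm)$, so~\eqref{eq:mix} gives $|X_{i+1}|\le(16qm\beta)^2|X_i|\le D^{-1/15}|X_i|$. Now sum over $i$.

For part 2, write $A=\frac Dn\mathbf J+B$ and expand $A^j$ into $2^j$ products. The product $B^j$ has norm at most $(\beta D)^j$. Every other product contains a factor $\frac Dn\mathbf J$, and all its factors have rows and columns of $\ell_1$ norm at most $3D$. So its entries are at most $(3D)^j/n$ in absolute value.

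For part 3, put $z'(u)=z(u)/|P_j(u)|$. On $U_{2m-j-1}$, the vector $zW_j$ equals $z'B$ plus a constant, and its entries sum to zero. Hence $\|zW_j\|_2\le\|z'B\|_2\le\beta D\|z\|_2/(\theta D)$.
\end{proof}

The next lemma is the heart of the proof. Let $\mathcal C(G)$ be the set of nonempty cores $F\subseteq G$ with $y(F)\le Y$ and $|F|\le\Lambda\log_Dn$. For a constant $\gamma\ge1$ chosen below, define
\[
w(F)=n^{x(F)/2-k(F)/4}\,(\gamma/D)^{|F|},\qquad \Phi(G)=\sum_{F\in\mathcal C(G)}w(F).
\]
The empty core has weight $1$. We define $\Phi(G^+)$ in the same way, with $n^+$ in place of $n$. By Lemma~\ref{lem:cores}(3), for any $n$-node network,
\begin{equation}\label{eq:tangle}
\text{a tangle forces }\ \Phi\ge n^{r/4}D^{-\log_Dn}=n^{c+1}.
\end{equation}

\begin{lemma}\label{lem:potential}
For a suitable $\gamma$ depending only on $q$ and $c$, we have $\E\,\Phi(G^+)\le(\Phi(G)+1)/2$.
\end{lemma}
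\begin{proof}
A \emph{pattern} is an abstract core $F$ with $y(F)\le Y$ and $1\le|F|\le2\Lambda\ell$, in which each edge is marked $m$ or $2m$. Every member of $\mathcal C(G^+)$, marked with the lengths of its routes, is a copy of a pattern. By Lemma~\ref{lem:cores}, there are at most $C_2^s$ patterns with $s$ edges, for a constant $C_2$.

Let $\tilde F$ be obtained from $F$ by replacing each edge with a path of the marked length. The routes of a copy of $F$ define a map $\varphi:\tilde F\to G$ that takes edges to edges. Call $\varphi$ \emph{feasible} if it arises in this way with positive probability. By Lemma~\ref{lem:route}, and since $n^+/n$ is bounded above and below, a feasible map contributes at most
\begin{equation}\label{eq:one}
C\,n^{x(F)/2-k(F)/4}\,\gamma^{|F|}\,(C/D)^{|\tilde F|}
\end{equation}
to $\E\,\Phi(G^+)$. It remains to count the feasible maps.

Fix a pattern $F$. As long as some thread has at least $25\ell/m$ edges, peel one, following a fixed rule. Let $K$ be the core that remains. It has at most $2Y$ threads, so $|\tilde K|\le2m\cdot2Y\cdot25\ell/m=\Lambda\ell$. For each feasible $\varphi$, Lemma~\ref{lem:trace} gives a core $K^\circ\in\mathcal C(G)$ inside $\varphi(\tilde K)$. If $K$ is empty, let $K^\circ$ be empty. We count the maps that give a particular $K^\circ$.

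\emph{The map on $\tilde K$.} The core $K^\circ$ meets every component of $\varphi(\tilde K)$. So the components of $\tilde K$ can be ordered so that each has a vertex whose image lies in $K^\circ$ or in the image of an earlier component. There are at most $Y!\,(2|\tilde K|^2)^Y$ choices for the order, these vertices and their images.

Next choose $|K^\circ|$ edges of $\tilde K$ that are mapped into $K^\circ$, in at most $2^{|\tilde K|}$ ways. Reveal the images of the edges one at a time, always starting from a vertex already placed. A chosen edge has at most $Y+2$ possible images, by Lemma~\ref{lem:cores}(1). Any other edge has at most $2D$. Since $|\tilde K|\le2m|K|$, there are at most $C^{|K|}D^{|\tilde K|-|K^\circ|}$ maps on $\tilde K$.

\emph{The peeled part.} Undo the peels in reverse order. A stem of length $j$ in $\tilde F$ has at most $(2D)^j$ images. A peeled thread has length $j\ge25\ell$ in $\tilde F$, so $\beta^j\le1/n$. If it is not a cycle component, then its ends are already placed, and Lemma~\ref{lem:basic}(2) allows at most $2(6D)^j/n$ images. If it is a cycle component, there are at most $2(6D)^j$ images. Thus we gain a factor $1/n$ for each unit of excess restored. The number of extensions to $\tilde F$ is at most
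\[
C^{|F|-|K|}\,D^{|\tilde F|-|\tilde K|}\,n^{-(x(F)-x(K))}.
\]

Multiply both counts by~\eqref{eq:one}, and use $x/2-k/4=x-y/4$. For a constant $C_1\ge2$ that does not depend on $\gamma$, the pair $(F,K^\circ)$ contributes at most
\[
(C_1\gamma)^{|F|}\;D^{-|K^\circ|}\,n^{x(K)/2-k(K)/4}\;n^{-(y(F)-y(K))/4}
\ \le\ (C_1\gamma)^{|F|}\,\gamma^{-2|K|}\,n^{-(y(F)-y(K))/4}\,w(K^\circ).
\]
The inequality uses the three conclusions of Lemma~\ref{lem:trace}.

Set $\gamma=5C_1C_2$. The patterns with nothing peeled have $K=F$, and together contribute at most $\sum_{s\ge1}5^{-s}\,\Phi(G)=\Phi(G)/4$. All other patterns have $y(F)-y(K)\ge1$. Since $D$ is large,
\begin{equation}\label{eq:slack}
\sum_{s\le2\Lambda\ell}\gamma^{2s}\le2n^{4\Lambda\ln\gamma/\ln D}\le n^{1/8}.
\end{equation}
So these patterns contribute at most $n^{-1/8}(\Phi(G)+1)$, where the $1$ accounts for an empty $K^\circ$. The lemma follows.
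\end{proof}

Tangles control the sets of size below about $\log_Dn$. We now turn to larger sets.

\begin{lemma}\label{lem:medium}
With probability at least $1-(n^+)^{-c-1}$, every set $S$ that is connected in $G^+$ and satisfies $\frac12\log_Dn^+\le|S|\le\delta n^+$ spans at most $D^{9/10}|S|$ edges.
\end{lemma}
\begin{proof}
Fix $S$, and let $s=|S|$ and $g=\lceil D^{9/10}s\rceil$. The route of an edge inside $S$ begins and ends in the set of bases of $S$. By Lemmas~\ref{lem:route} and~\ref{lem:basic}(2), the expected number of ordered $g$-tuples of such edges is at most $\mu^g$, where
\[
\mu\le CDs\,(s/n+\beta^m)\le CD^{4/5}s .
\]
So $S$ spans $g$ or more edges with probability at most $\mu^g/g!\le(e\mu/g)^g\le2^{-g}$.

Call two nodes of $G^+$ \emph{close} if their bases are within distance $2m$ in $G$. This relation is fixed before the coins are tossed, and it has maximum degree at most $\Delta=q(2D)^{2m+1}$. A set connected in $G^+$ is connected under this relation, so there are at most $n^+(e\Delta)^s$ candidates of size $s$. Since $D$ is large, the total probability is at most
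\[
n^+\sum_{s\ge\frac12\log_Dn^+}2^{-D^{9/10}s/2}\le(n^+)^{-c-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
Let $A^+$ be the adjacency matrix of $G^+$. With probability at least $1-2e^{-n}$, all sets $S,T$ satisfy $\big|A^+(S,T)-D|S||T|/n^+\big|\le C\eps Dn^+$.
\end{lemma}
\begin{proof}
Let $h_u(S)$ be the number of tokens with origin in $S$ and hub $u$. Let $h_u$ be the number of all tokens with hub $u$, and write $S_O=S\cap O$.

\emph{The walk.} Suppose first that the permutations are never redrawn. Then after hop $1$, each token moves according to $W_1,\dots,W_{m-1}$.

For comparison, imagine one \emph{phantom} token on each directed edge of $G[U_{2m}]$ on hop $1$, moved onward by the permutations of lane $1$. Let $M$ be the number of phantoms. Lemma~\ref{lem:basic}(1) gives $Dn/C\le M\le2D|O|$. Let $p_u$ be the expected number of phantoms that end at $u$, and put $\pi_u=p_u/M$.

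After hop $1$, take the vector counting the tokens from $S$, and subtract $D|S_O|/M$ times the vector counting phantoms. The result has sum zero and Euclidean norm at most $CD\sqrt n$. Applying Lemma~\ref{lem:basic}(3) $m-1$ times, and then Cauchy--Schwarz, gives
\[
\sum_u\big|\E h_u(S)-D|S_O|\pi_u\big|\le\eps Dn .
\]

For a set $X$ of hubs, one exchange in a permutation changes $\sum_{u\in X}h_u(S)$ by at most $2$. The permutations have at most $CDn$ points. So this sum deviates from its mean by more than $\eps Dn$ with probability at most $2\exp(-D^{1/3}n/C)$. By Lemma~\ref{lem:simple}, redrawing multiplies probabilities by at most $C^n$. There are at most $2^{(q+1)n}$ pairs $(S,X)$. Hence, in the real algorithm, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:hubs}
\sum_u\big|h_u(S)-D|S_O|\pi_u\big|\le3\eps Dn\qquad\text{for all }S.
\end{equation}
Fix trajectories for which~\eqref{eq:hubs} holds.

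\emph{Light hubs.} Let $d_u$ be the degree of $u$ in $G[U_m]$. On the last hop, the phantoms occupy $M$ distinct directed edges of $G[U_m]$, which has at most $M+4\eps Dn$ directed edges. So $p_u\le d_u$ and $\sum_u(d_u-p_u)\le4\eps Dn$. A light hub $u\in U_{m+1}$ has $d_u\ge\theta D$, and $D|O|\pi_u\ge p_u/2$. Therefore
\[
h_u\le\theta D/4\le d_u/2-h_u\le(d_u-p_u)/2+\big|D|O|\pi_u-h_u\big| .
\]
At most $\eps n$ hubs lie outside $U_{m+1}$. With~\eqref{eq:hubs}, this shows that the light hubs hold at most $C\eps Dn$ tokens in total.

\emph{The pairing.} At a hub that is not light, two given tokens are paired with probability $1/(h_u-1)$ or $1/h_u$. Its expected contribution to $A^+(S,T)$ is thus $h_u(S)h_u(T)/h_u\pm C$. By the bound on light hubs,
\[
\E A^+(S,T)=\sum_u h_u(S)h_u(T)/h_u\ \pm\ C\eps Dn ,
\]
where we read $0/0$ as $0$.

On the convex cone $0\le a_1,a_2\le a$, the partial derivatives of $a_1a_2/a$ are at most $1$ in absolute value. So by~\eqref{eq:hubs}, the sum is $D|S_O||T_O|/|O|\pm C\eps Dn$. Since $n^+-|O|\le\eps n$, this is $D|S||T|/n^+\pm C\eps Dn$.

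Finally, one exchange in a hub's ordering changes $A^+(S,T)$ by at most $C$. Concentration and a union bound over the $4^{n^+}$ pairs $(S,T)$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:spectral}
If $G^+$ has no tangle, and the conclusions of Lemmas~\ref{lem:medium} and~\ref{lem:large} hold, then $G^+$ is good.
\end{lemma}
\begin{proof}
A set of $s<\frac12\log_Dn^+$ nodes spans fewer than $s+r$ edges, since any $s+r$ of them would form a tangle. Treating components separately, we conclude that every set $S$ with $|S|\le\delta n^+$ spans at most $D^{9/10}|S|$ edges.

Let $B=A^+-\frac D{n^+}\mathbf J$ and $\alpha=D^{-1/20}$. We claim that $|\mathbf 1_S^\top B\mathbf 1_T|\le4\alpha D\sqrt{|S||T|}$ for all $S,T$. Assume that $|S|\le|T|$. There are three cases.
\begin{enumerate}
\item $|S|\le\alpha^2|T|$. Both $A^+(S,T)$ and $D|S||T|/n^+$ lie between $0$ and $2D|S|\le2\alpha D\sqrt{|S||T|}$.
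\item $|S|>\alpha^2|T|$ and $|T|\le\delta n^+/2$. Sparsity of $S\cup T$ gives $A^+(S,T)\le4\alpha^2D|T|\le4\alpha D\sqrt{|S||T|}$. Also $D|S||T|/n^+\le\delta D\sqrt{|S||T|}$.
\item Otherwise $\sqrt{|S||T|}\ge\alpha\delta n^+/2$. Lemma~\ref{lem:large} suffices, because $C\eps\le\alpha^2\delta=D^{-3/10}$.
\end{enumerate}
The rows of $B$ have $\ell_1$ norm at most $3D$. The discrepancy theorem now gives $\|B\|=O(D^{19/20}\log D)\le\beta D$.
\end{proof}

\begin{lemma}\label{lem:start}
We have $\E\,\Phi(G_0)\le1$. With probability at least $1-2n_0^{-c-1}$, the graph $G_0$ satisfies the conclusions of Lemmas~\ref{lem:medium} and~\ref{lem:large}.
\end{lemma}
\begin{proof}
Write $n=n_0$. Any $g\le Dn/4$ given pairs of ports are all matched with probability at most $(2/(Dn))^g$. So a core $F$ has at most $n^{-x(F)}(2D)^{|F|}$ copies in expectation. Their total weight is at most $n^{-y(F)/4}(2\gamma)^{|F|}$. Summing with~\eqref{eq:slack} gives $\E\,\Phi(G_0)\le n^{-1/8}$.

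A set of $s\le\delta n$ nodes spans $g=\lceil D^{9/10}s\rceil$ or more edges with probability at most $(2eDs^2/(ng))^g\le(s/n)^{g/3}$. There are at most $(en/s)^s$ such sets, and the sum over $s$ is below $n^{-c-1}$.

Finally, $\E A(S,T)=D|S||T|/n\pm2$. Concentration for a random ordering of the $Dn$ ports, with a union bound over $S$ and $T$, gives the conclusion of Lemma~\ref{lem:large} except with probability $e^{-n}$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For all integers $q\ge2$ and $c\ge1$ there are constants $D_0$ and $\kappa$ such that the following holds for every even $D\ge D_0$, every $N\ge D^\kappa$, every $T$ and every adversary. With probability at least $1-(T+1)N^{-c}$, the Restless Graph has these properties at each step $t\le T$ before the network first has fewer than $N$ nodes.
\begin{enumerate}
\item \emph{Degree:} Every node of $G_t$ has degree at most $2D$.
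\item \emph{Expansion:} $G_t$ has an induced subgraph on at least $(1-D^{-1/16})n_t$ nodes with minimum degree at least $D/2$ and diameter $O(\log n_t/\log D)$. All eigenvalues of its random walk matrix but the largest are at most $2D^{-1/25}$ in absolute value.
\item \emph{Losses:} At most $D^{-1/16}n_{t-1}$ nodes are evicted in step $t$.
\item \emph{Spread attacks:} If the attack in step $t$ is spread, then no node is evicted, and part 2 holds for the whole of $G_t$.
\item \emph{Cost:} The repair takes $O(1)$ rounds, and each node sends and receives $O(D)$ messages.
\end{enumerate}
The hidden constants depend only on $q$ and $c$.
\end{theorem}
\begin{proof}
Let $\Psi_t=\Phi(G_t)$ if $G_0,\dots,G_{t-1}$ are good and $n_0,\dots,n_t\ge N$. Otherwise let $\Psi_t=0$. The attack in step $t$, and with it the node set of $G_t$, is determined before the coins of that step are tossed. So Lemma~\ref{lem:potential} applies conditionally on the past and the attack, and gives $\E\Psi_t\le(\E\Psi_{t-1}+1)/2$. By Lemma~\ref{lem:start}, $\E\Psi_t\le1$ for all $t$.

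Suppose that $G_t$ is the first graph that is not good, and that $n_0,\dots,n_t\ge N$. By Lemma~\ref{lem:spectral}, whose proof applies equally to $G_0$, either $G_t$ has a tangle, or the conclusion of Lemma~\ref{lem:medium} or~\ref{lem:large} fails. In the first case $\Psi_t\ge N^{c+1}$ by~\eqref{eq:tangle}, which has probability at most $N^{-c-1}$ by Markov's inequality. The second case has probability at most $2N^{-c-1}$. So with the stated probability, all the graphs in question are good.

Parts 1 and 5 follow from the construction. A repair has $3m+O(1)$ rounds, and each edge carries at most $b$ tokens in each direction per round. Part 3 follows from Lemma~\ref{lem:basic}(1), because each evicted node has its base in $U_0\setminus U_{2m}$.

For part 2, write $n=n_t$ and repeatedly remove a node of $G_t$ whose current degree is below $D/2$. At any moment, the set $X$ of removed nodes sends at most $D|X|/2$ edges to the rest. While $|X|\le n/4$, inequality~\eqref{eq:mix} forces $|X|\le16\beta^2n$. So the process stops after at most $D^{-1/16}n$ removals.

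The adjacency matrix of what remains is a multiple of $\mathbf J$ plus a matrix of norm at most $\beta D$. After symmetric normalization by the degrees, it is a matrix of rank one plus a matrix of norm at most $2\beta$. By Weyl's inequality, all eigenvalues except the eigenvalue $1$ lie in $[-2\beta,2\beta]$. Hence a walk of $j$ steps from $u$ reaches $v$ with probability at least $1/(4n)-2(2\beta)^j$. This is positive for some $j=O(\log n/\log D)$, which bounds the diameter.

For part 4, a spread attack gives $U_{2m}=U_0$. Every node is then an origin and has degree at least $D$, so the process above removes nothing.
\end{proof}

The theorem also gives constant recovery time in the original setting of one change per step.

\begin{corollary}
Consider the model of~\cite{HST}, with pre-processing and a common clock, and suppose that at least $N$ nodes are alive at all times. With the probability of Theorem~\ref{thm:main}, one can maintain additive degree increase $2D$ and stretch $O(\log n/\log D)$, with $O(1)$ rounds and $O(D)$ messages per node in each repair.
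\end{corollary}
\begin{proof}
Run the Restless Graph alongside the surviving original and inserted edges. A new node takes any neighbor as its contact. A good graph has at most $r+1$ parallel edges between two nodes, since $r+2$ would form a tangle. So by induction every attack is spread, and all degrees in the Restless Graph stay at least $D$. The stretch is at most the diameter.
\end{proof}

\subsection{Lower Bounds}

Two elementary observations show that the guarantees have the right form.

\begin{proposition}
Let $G$ be a network with $n$ nodes and maximum degree $\Delta\ge2$. Then $G$ has diameter at least $\log_\Delta n-1$. Moreover, by deleting at most $n/2$ nodes, the adversary can leave $\lfloor n/(2\Delta)\rfloor$ survivors with no neighbor.
\end{proposition}
\begin{proof}
A ball of radius $d$ has at most $\Delta^{d+1}$ nodes, which gives the first claim. For the second, a greedy choice yields at least $n/(\Delta+1)\ge n/(2\Delta)$ pairwise nonadjacent nodes. Take $\lfloor n/(2\Delta)\rfloor$ of them, and delete all their neighbors.
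\end{proof}

So the diameter in Theorem~\ref{thm:main} is optimal up to a constant factor. If nodes can reach one another only through their edges, then the fraction lost in an unrestricted attack cannot be smaller than a power of $1/D$. Remembering old names does not prevent losses either~\cite{GRS}. The stretch in the corollary matches, up to a constant factor, the lower bound of~\cite{HST} for degree increase by a factor $2D+1$.

\section{Conclusion}

We have shown that a network of constant degree can remain an expander while an omniscient adversary replaces most of its nodes every constant number of rounds. It loses only a small fraction of the survivors, and none at all if each survivor keeps a constant fraction of its edges. The repair is a short random walk in which no turn is made twice.

Some questions remain open. Can the adversary also be allowed to act during the repair? Is there a deterministic algorithm with the same guarantees? Our repair rewires the whole network even after a single deletion; can the total work be made proportional to the size of the attack? Finally, does the algorithm already succeed with a small degree and short walks?

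\end{document}
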